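\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vtk}{V^{\otimes k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Twisted modules for even cycles]{A direct proof of the classification of twisted modules for even cycles on tensor powers of a vertex operator superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
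Let $V$ be a vertex operator superalgebra and let $k$ be even. Barron and Vander Werf proved that weak $(1\;2\;\cdots\;k)$-twisted $\vtk$-modules and weak parity-twisted $V$-modules form isomorphic categories. We give a short, self-contained proof, including the statements on irreducible, admissible and ordinary modules. In an exponential coordinate, one functor evaluates a product of $k$ vertex operators at the $k$-th roots of unity, and the other restricts to the first tensor factor. The proof uses no local systems, Zhu algebras or conformal blocks.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vertex operator superalgebra with parity automorphism $\sigma$, and let the cycle $g=(1\;2\;\cdots\;k)$ act on $\vtk$. When $V$ is purely even, Barron, Dong and Mason \cite{BDM} identified $g$-twisted $\vtk$-modules with $V$-modules. Barron \cite{B} extended this to superalgebras for odd $k$. For even $k$, Barron and Vander Werf \cite{BV} proved that the category of weak $g$-twisted $\vtk$-modules is isomorphic to the category of weak \emph{$\sigma$-twisted} $V$-modules, and that irreducible, admissible and ordinary modules correspond.

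In this paper we give a simpler proof of the theorem of \cite{BV}, in full generality and with the same functors; see Theorems \ref{thm-T} and \ref{thm-main}. We first rewrite both kinds of module in terms of fields $Z_\sigma(u,t)$ and $Z_g(a,t)$ which obey the same operator product rule. The two functors then become
\begin{align*}
Z_g(u_1\otimes\cdots\otimes u_k,t)&=(-1)^{|u_2|+|u_4|+\cdots+|u_k|}\,Z_\sigma(u_1,z_1)\cdots Z_\sigma(u_k,z_k)\big|_{z_j=\eta^{j-1}t},\\
Z_\sigma(u,t)&=Z_g(u\otimes\vac\otimes\cdots\otimes\vac,t),
\end{align*}
where $\eta$ is a primitive $k$-th root of unity and the product is evaluated after clearing denominators. Commutativity and associativity for $Z_g$ are two specializations of one product of $2k$ fields.

We next compare this with earlier proofs. The proof in \cite{BV} imports from \cite{B} a conjugation formula for an operator $\Delta_k(x)$. It derives two supercommutator formulas by changing variables in residues, applies Li's theory of local systems \cite{Li-local}, constructs a homomorphism from $\vtk$ to the resulting vertex superalgebra, and proves associativity again for the inverse functor. Here the conjugation formula is replaced by one commutator computation (Lemma \ref{lem-scaling}), and the other steps are not needed. Dong, Xu and Yu \cite{DXY} gave another proof of the bijection between irreducible admissible modules, through an isomorphism of twisted Zhu algebras.

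The closest precedent for our construction is due to Gui \cite[Section 10]{G}. He observed that the twisted vertex operator of $u_1\otimes\cdots\otimes u_k$ is a $k$-point function at the $k$-th roots of the variable, and that idea is his. He works with purely even $V$ and with modules having finite-dimensional graded pieces, and he verifies the axioms by complex analysis, using his theorems on sewing and propagation of conformal blocks. Our contribution is an elementary formal verification, valid for all weak modules in the super case, together with an equally short converse.

The preparatory material is also known in substance. The exponential coordinate and the operator $L[0]$ are due to Zhu \cite{Z}. The axioms in Section \ref{sec-fields} are a form of Li's $\phi$-coordinated (quasi) modules \cite{Li-phi,Li-F}, and Li removed fractional powers from twisted modules in a similar way in \cite{Li-quasi}. Lemma \ref{lem-criterion} is the super version of the criterion of ``modified weak associativity'' in \cite{DLM} and \cite[Theorem 5.1]{Do}. We prove all of these facts in the form we need, and assume only the basic formal calculus of vertex algebras, as in \cite{LL}.

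Section \ref{sec-prelim} fixes the definitions and restates the twisted Jacobi identity. Section \ref{sec-operator} treats the operator $k^{L[0]}$, and Section \ref{sec-fields} introduces the fields $Z(a,t)$. In Section \ref{sec-T} we construct the functor $T_g^k$ from $\sigma$-twisted to $g$-twisted modules. In Section \ref{sec-U} we construct its inverse $U_g^k$ and compare gradings.

\section{Fields, vertex operator superalgebras and a criterion for twisted modules}\label{sec-prelim}

Throughout, $k$ is a positive even integer and $\eta$ is a fixed primitive $k$-th root of unity, so that $\eta^{k/2}=-1$. Brackets are supercommutators, and $|a|$ is the parity of $a$. A formula containing $|a|$ is stated for $a$ of homogeneous parity.

\subsection{Formal series and fields}

Let $M$ be a $\Z_2$-graded complex vector space, and write
\[
M((z_1,\dots,z_n))=M[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}].
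\]
Such a series has finitely many terms in each total degree. We may therefore substitute $z_i=c_it$ with $c_i\in\C^\times$, or $z_i=z_je^y$. These substitutions respect multiplication by polynomials.

A \emph{field} is an element of $\Hom(M,M((t)))$. Let $A_1,\dots,A_n$ be fields of homogeneous parity, and let $p_{ij}$ be polynomials with $p_{ij}(z_i,z_j)[A_i(z_i),A_j(z_j)]=0$ for $i<j$. If a polynomial $P$ is divisible by every $p_{ij}(z_i,z_j)$, then for $w\in M$
\begin{equation}\label{eq-product}
P\cdot A_1(z_1)\cdots A_n(z_n)w\in M((z_1,\dots,z_n)).
\end{equation}
Indeed, in this expression the fields may be permuted with the usual signs, so each of them can be placed next to $w$.

If $p(s,t)[A(s),B(t)]=0$ for a nonzero homogeneous polynomial $p$, we may thus define
\begin{equation}\label{eq-circ}
A(te^y)\circ B(t)=p(te^y,t)^{-1}\bigl(p(s,t)A(s)B(t)\bigr)\big|_{s=te^y}.
\end{equation}
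Here $p(te^y,t)$ is a power of $t$ times a nonzero element of $\C[[y]]$, and \eqref{eq-circ} maps $M$ to $M((t))((y))$. It does not depend on $p$, as one sees by comparing two choices with their product.

\subsection{Vertex operator superalgebras and their tensor powers}

Let $(V,Y,\vac,\omega)$ be a vertex operator superalgebra of central charge $c$, with $Y(\omega,x)=\sum_n L(n)x^{-n-2}$. As in \cite{BV}, the $L(0)$-grading $V=\bigoplus_{p\in\frac12\Z}V_p$ is bounded below with finite-dimensional pieces, and $V_p$ has parity $2p$ modulo $2$. The parity automorphism is $\sigma u=(-1)^{|u|}u$; we use the same letter on $\vtk$.

For $u\in V$, let $u^j\in\vtk$ have $u$ in position $j$ and $\vac$ elsewhere. The conformal vector of $\vtk$ is $\sum_j\omega^j$. For $a=u_1\otimes\cdots\otimes u_k$ and $b=v_1\otimes\cdots\otimes v_k$,
\begin{equation}\label{eq-tensor}
Y(a,x)b=\epsilon\,Y(u_1,x)v_1\otimes\cdots\otimes Y(u_k,x)v_k,\qquad \epsilon=(-1)^{\sum_{i>j}|u_i||v_j|}.
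\end{equation}
The cycle $g$ acts by
\[
ga=(-1)^{|u_1|(|u_2|+\cdots+|u_k|)}u_2\otimes\cdots\otimes u_k\otimes u_1 .
\]
Thus $gu^{j+1}=u^j$ and $gu^1=u^k$.

\subsection{Twisted modules}

To treat two cases at once, let $(U,h,T,\zeta,m)$ denote either
\[
(V,\sigma,2,-1,1)\qquad\text{or}\qquad(\vtk,g,k,\eta,k).
\]
A \emph{weak $h$-twisted $U$-module} is a $\Z_2$-graded space $M$ with a parity-preserving linear map
\begin{equation}\label{eq-YM}
U\to\Hom(M,M((x^{1/T}))),\quad a\mapsto Y_M(a,x)=\sum_na_nx^{-n-1},\quad Y_M(\vac,x)=1,
\end{equation}
which satisfies, whenever $ha=\zeta^ra$, the twisted Jacobi identity
\begin{multline}\label{eq-jacobi}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y_M(a,x_1)Y_M(b,x_2)\\
-(-1)^{|a||b|}x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y_M(b,x_2)Y_M(a,x_1)\\
=x_1^{-1}\delta\Bigl(\frac{x_2+x_0}{x_1}\Bigr)\Bigl(\frac{x_2+x_0}{x_1}\Bigr)^{r/T}Y_M(Y(a,x_0)b,x_2).
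\end{multline}
Here $\delta(x)=\sum_{n\in\Z}x^n$, and binomials are expanded in nonnegative powers of their second term. A homomorphism is a linear map commuting with the vertex operators.

An \emph{admissible} module is a weak module with a grading $M=\bigoplus_{d\in\frac1m\N}M(d)$ such that $a_nM(d)\subseteq M(d+\wt a-n-1)$. Its homomorphisms preserve the grading. These are the normalized gradings used in \cite{BV}. By Lemma \ref{lem-criterion}(a) below, all nonzero modes have degrees in $\frac1m\Z$, so a module with a finer grading is a direct sum of shifts of these. We call $U$ \emph{$h$-rational} if all admissible modules are completely reducible.

An \emph{ordinary} module is a weak module which is the direct sum of finite-dimensional $L(0)$-eigenspaces $M_\lambda$, with $M_{\lambda+n}=0$ for each $\lambda$ and all sufficiently negative integers $n$. Replacing $n$ by $n/l$, for a fixed positive integer $l$, gives an equivalent condition.

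\begin{lem}\label{lem-criterion}
A map as in \eqref{eq-YM} satisfies \eqref{eq-jacobi} if and only if the following hold.
\begin{itemize}
\item[(a)] If $ha=\zeta^ra$, then $Y_M(a,x)\in x^{-r/T}(\End M)[[x,x^{-1}]]$.
\item[(b)] For $a,b\in U$ there is $N\in\N$ with $(x_1-x_2)^N[Y_M(a,x_1),Y_M(b,x_2)]=0$.
\item[(c)] For such $N$, the series $F(x_1,x_2)=(x_1-x_2)^NY_M(a,x_1)Y_M(b,x_2)$ satisfies
\[
F(x_2+x_0,x_2)=x_0^NY_M(Y(a,x_0)b,x_2).
\]
\end{itemize}
\end{lem}

\begin{proof}
We use the standard identity
\[
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)=x_1^{-1}\delta\Bigl(\frac{x_2+x_0}{x_1}\Bigr).
\]
Assume \eqref{eq-jacobi}. Taking $b=\vac$ and the coefficient of $x_0^0x_2^0$ gives (a). Applying $\Res_{x_0}x_0^N$ for large $N$ gives (b).

Now assume (a) and (b), and let $ha=\zeta^ra$. By \eqref{eq-product}, $Fw\in M((x_1^{1/T},x_2^{1/T}))$ for all $w$, and $x_1^{r/T}F$ has integral powers of $x_1$. So $x_0^N$ times the left side of \eqref{eq-jacobi} is
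\[
x_1^{-1}\delta\Bigl(\frac{x_2+x_0}{x_1}\Bigr)F(x_1,x_2)
=x_1^{-1}\delta\Bigl(\frac{x_2+x_0}{x_1}\Bigr)\Bigl(\frac{x_2+x_0}{x_1}\Bigr)^{r/T}F(x_2+x_0,x_2).
\]
Comparing coefficients of powers of $x_1$ shows that \eqref{eq-jacobi} is equivalent to (c).
\end{proof}

\section{The operator $k^{L[0]}$}\label{sec-operator}

Write $\phi(x)=(1+x)\log(1+x)=\sum_{n\ge0}\phi_nx^{n+1}$. Following \cite{Z}, define on $U$
\begin{gather*}
Y[a,y]=Y(e^{yL(0)}a,e^y-1),\\
L[0]=\sum_{n\geq0}\phi_nL(n)=L(0)+\tfrac12L(1)-\tfrac16L(2)+\cdots .
\end{gather*}
Formula \eqref{eq-tensor} remains true with $Y[\,\cdot\,,y]$ in place of $Y(\,\cdot\,,x)$. The operator $L[0]-L(0)$ lowers weights, so each vector is killed by a finite product of distinct factors $L[0]-p$, $p\in\frac12\Z$. Hence $L[0]$ is diagonalizable and $m^{L[0]}$ is defined, with $m^{1/2}>0$. This operator is invertible, fixes $\vac$, and commutes with $h$ and $\sigma$.

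\begin{lem}\label{lem-scaling}
For $a,b\in U$ we have $m^{L[0]}Y[a,y]b=Y[m^{L[0]}a,my]\,m^{L[0]}b$.
\end{lem}

\begin{proof}
The commutator formula in $U$ gives
\[
[L[0],Y(a,x)]=Y\bigl(\Res_z\phi(x+z)Y(\omega,z)a,x\bigr).
\]
At $x=e^y-1$ we have $\phi(x+z)=y(e^y+z)+e^y\phi(e^{-y}z)$, and therefore
\[
\Res_z\phi(x+z)Y(\omega,z)=y\bigl(e^yL(-1)+L(0)\bigr)+e^{yL(0)}L[0]e^{-yL(0)}.
\]
Replacing $a$ by $e^{yL(0)}a$ and using the $L(-1)$-derivative property, we obtain
\[
[L[0],Y[a,y]]=y\,\partial_yY[a,y]+Y[L[0]a,y].
\]
So if $a$ and $b$ have $L[0]$-eigenvalues $p$ and $q$, the coefficient of $y^n$ in $Y[a,y]b$ has eigenvalue $p+q+n$. This proves the lemma.
\end{proof}

The next lemma serves only to identify our functors with those of \cite{BV}. These are written in terms of the operator
\[
\Delta_k(x)=\exp\Bigl(\sum_{j\ge1}a_jx^{-j/k}L(j)\Bigr)k^{-L(0)}x^{(1/k-1)L(0)}
\]
on $V$. The numbers $a_j$ are defined by requiring $\xi=-\sum_{j\ge1}a_jz^{j+1}\partial_z$ to satisfy $e^{\xi}z=((1+z)^k-1)/k$.

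\begin{lem}\label{lem-Delta}
We have $\Delta_k(x)=x^{L(0)/k}\,k^{-L[0]}\,x^{-L(0)}$.
\end{lem}

\begin{proof}
Since $\Delta_k(x)=x^{L(0)/k}\Delta_k(1)x^{-L(0)}$, we must show that $\Delta_k(1)=k^{-L[0]}$. The rule $-z^{j+1}\partial_z\mapsto L(j)$ defines a Lie algebra homomorphism $\pi:z\C[[z]]\partial_z\to\End V$. We have $\Delta_k(1)=e^{\pi(\xi)}k^{\pi(z\partial_z)}$. Exponentiating the adjoint action gives
\[
\Delta_k(1)\pi(\theta)\Delta_k(1)^{-1}=\pi(\rho\theta\rho^{-1}),\qquad \rho=e^\xi k^{z\partial_z}.
\]
Now $\rho$ is the substitution $z\mapsto(1+z)^k-1$, which multiplies $\ell=\log(1+z)$ by $k$. It therefore commutes with $\ell\partial_\ell=\phi(z)\partial_z$, so $\Delta_k(1)$ commutes with $L[0]$. An $L[0]$-eigenvector of eigenvalue $p$ is determined by its component in $V_p$, and has no components of higher weight. Since $\Delta_k(1)$ multiplies this component by $k^{-p}$, the result follows.
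\end{proof}

\section{The fields $Y_M(t^{mL(0)}m^{L[0]}a,t^m)$ of a twisted module}\label{sec-fields}

\begin{prop}\label{prop-Z}
The formula
\begin{equation}\label{eq-Z}
Z(a,t)=Y_M(x^{L(0)}m^{L[0]}a,x)\big|_{x^{1/m}=t}
\end{equation}
is a bijection from the weak $h$-twisted $U$-module structures on $M$ to the parity-preserving linear maps $Z:U\to\Hom(M,M((t)))$ such that, for all $a,b\in U$:
\begin{itemize}
\item[(Z1)] $Z(\vac,t)=1$;
\item[(Z2)] $(s^m-t^m)^N[Z(a,s),Z(b,t)]=0$ for some $N\in\N$;
\item[(Z3)] $Z(a,te^y)\circ Z(b,t)=Z(Y[a,y]b,t)$;
\item[(Z4)] in the case $h=g$ only, $Z(\sigma ga,t)=Z(a,\eta^{-1}t)$.
\end{itemize}
\end{prop}

\begin{proof}
Formula \eqref{eq-Z} has the inverse
\begin{equation}\label{eq-Zinverse}
Y_M(a,x)=Z(m^{-L[0]}x^{-L(0)}a,x^{1/m}),
\end{equation}
and (Z1) is the vacuum axiom. It remains to translate the conditions of Lemma \ref{lem-criterion}.

For $h=\sigma$, condition (a) says exactly that $Z(a,t)$ has integral powers of $t$. For $h=g$, the powers are integral because $k$ is even. In that case (a) says that if $ga=\eta^ra$, the exponents of $t$ in $Z(a,t)$ lie in $-r+k|a|/2+k\Z$. Equivalently $Z(a,\eta^{-1}t)=(-1)^{|a|}\eta^rZ(a,t)$, which is (Z4).

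Condition (b) is (Z2), by bilinearity.

In (c), take $a,b$ of homogeneous weight. Make the invertible change of variable $x_0=x_2(e^{my}-1)$, and multiply by $(x_2e^{my})^{\wt a}x_2^{\wt b}$. Since $a_nb$ has weight $\wt a+\wt b-n-1$,
\[
(x_2e^{my})^{\wt a}x_2^{\wt b}\,Y(a,x_2(e^{my}-1))b=x_2^{L(0)}Y[a,my]b .
\]
Put $X(a,t)=Y_M(t^{mL(0)}a,t^m)$, $x_1^{1/m}=s$ and $x_2^{1/m}=t$. Then (c) becomes
\[
X(a,te^y)\circ X(b,t)=X(Y[a,my]b,t).
\]
Replace $a,b$ by $m^{L[0]}a,m^{L[0]}b$. By Lemma \ref{lem-scaling}, the result is (Z3).
\end{proof}

Note that (Z3) does not involve $m$. We write $Y_\sigma,Z_\sigma$ and $Y_g,Z_g$ in the two cases. By \eqref{eq-Z} and \eqref{eq-Zinverse}, submodules and homomorphisms may be defined using $Z$ in place of $Y_M$.

\section{From weak $\sigma$-twisted $V$-modules to weak $(1\;2\;\cdots\;k)$-twisted $\vtk$-modules for $k$ even}\label{sec-T}

Let $(M,Y_\sigma)$ be a weak $\sigma$-twisted $V$-module. Put
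\[
\bz=(z_1,\dots,z_k),\qquad \bt=(t,\eta t,\dots,\eta^{k-1}t),\qquad D(\bz)=\prod_{i<j}(z_i-z_j).
\]
Then $D(\bt)$ is a nonzero monomial. For a formal series $f(\bz)$ with $D^Nf\in M((\bz))$ for some $N$, define
\[
\ev f=D(\bt)^{-N}\,(D^Nf)(\bt)\in M((t)).
\]
This is independent of $N$ and linear in $f$, and $\ev(Pf)=P(\bt)\ev f$ for every polynomial $P$. For $a=u_1\otimes\cdots\otimes u_k$ and $w\in M$, set
\begin{equation}\label{eq-W}
Z_\sigma(a;\bz)=Z_\sigma(u_1,z_1)\cdots Z_\sigma(u_k,z_k),\qquad W(a,t)w=\ev Z_\sigma(a;\bz)w,
\end{equation}
and extend linearly in $a$. This is defined by (Z2) and \eqref{eq-product}. The map $W$ preserves parity, and $W(u^j,t)=Z_\sigma(u,\eta^{j-1}t)$.

\begin{lem}\label{lem-W}
The map $W$ satisfies {\rm (Z1)--(Z3)} with $m=k$, and $W(ga,t)=W(a,\eta^{-1}t)$.
\end{lem}

\begin{proof}
(Z1) is clear. Let $a=u_1\otimes\cdots\otimes u_k$ and $b=v_1\otimes\cdots\otimes v_k$ have factors of homogeneous parity. Choose an even $N$ for which (Z2) holds for $Z_\sigma$ and all pairs of these $2k$ factors.

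\emph{Cyclic symmetry.} Moving the field of $u_1$ from the right end to the left end cancels the sign in $ga$, so
\[
D(\bz)^NZ_\sigma(ga;\bz)=D(\bz)^NZ_\sigma(a;z_k,z_1,\dots,z_{k-1}).
\]
The polynomial $D^N$ is symmetric, and $(z_k,z_1,\dots,z_{k-1})=\eta^{-1}\bt$ when $\bz=\bt$. Hence $W(ga,t)=W(a,\eta^{-1}t)$.

\emph{Commutativity.} Take a second set of variables $\bz'$, fix $w\in M$, and put
\begin{gather*}
P(\bz',\bz)=D(\bz')^ND(\bz)^N\prod_{i,j}(z_i'-z_j)^N,\\
F(\bz',\bz)=P(\bz',\bz)\,Z_\sigma(a;\bz')Z_\sigma(b;\bz)w .
\end{gather*}
By \eqref{eq-product}, $F\in M((\bz',\bz))$, and its $2k$ fields may be permuted with the usual signs. Let $\bs=(s,\eta s,\dots,\eta^{k-1}s)$ and
\[
p(s,t)=P(\bs,\bt)=D(\bs)^ND(\bt)^N(s^k-t^k)^{kN}.
\]
The operators $D(\bz')^NZ_\sigma(a;\bz')$ and $D(\bz)^NZ_\sigma(b;\bz)$ take values in $M((\bz'))$ and $M((\bz))$. We can therefore substitute $\bz'=\bs$ and $\bz=\bt$ in each separately. Doing this for both orders of the two operators gives
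\begin{equation}\label{eq-comm}
F(\bs,\bt)=p(s,t)W(a,s)W(b,t)w=(-1)^{|a||b|}p(s,t)W(b,t)W(a,s)w .
\end{equation}
Since $D(\bs)D(\bt)$ is a nonzero monomial, (Z2) follows.

\emph{Associativity.} Now arrange the fields of $F$ in the order $u_1,v_1,\dots,u_k,v_k$. This produces the sign $\epsilon$ of \eqref{eq-tensor}. Writing $P=Q\prod_i(z_i'-z_i)^N$, we get
\[
F=\epsilon\,Q\,G_1\cdots G_kw,\qquad G_i=(z_i'-z_i)^NZ_\sigma(u_i,z_i')Z_\sigma(v_i,z_i).
\]
Each $G_i$ takes values in $M((z_i',z_i))$, so we can substitute $z_i'=z_ie^y$ in each factor separately. By (Z3) for $Z_\sigma$, this turns $G_i$ into $(z_ie^y-z_i)^NZ_\sigma(Y[u_i,y]v_i,z_i)$. Thus \eqref{eq-tensor} gives
\[
F(e^y\bz,\bz)=P(e^y\bz,\bz)\,Z_\sigma(Y[a,y]b;\bz)w .
\]
Each coefficient of $y$ on the right is a finite sum of series $Z_\sigma(a';\bz)w$, $a'\in\vtk$, multiplied by polynomials in $\bz$. Applying $\ev$ to each coefficient yields
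\[
F(\bs,\bt)\big|_{s=te^y}=p(te^y,t)\,W(Y[a,y]b,t)w .
\]
By \eqref{eq-comm} and \eqref{eq-circ}, this is (Z3).
\end{proof}

Only a sign separates the cyclic symmetry of $W$ from (Z4). To correct it, we use the automorphism $\tau=1\otimes\sigma\otimes1\otimes\sigma\otimes\cdots\otimes1\otimes\sigma$ of $\vtk$.

\begin{thm}\label{thm-T}
The fields $Z_g(a,t)=W(\tau a,t)$ define a weak $g$-twisted $\vtk$-module $T_g^k(M)=(M,Y_g)$, in which
\begin{equation}\label{eq-BV}
Y_g(u^1,x)=Y_\sigma(\Delta_k(x)u,x^{1/k}),\qquad Y_g(u^{j+1},x)=Y_g(u^1,x)\big|_{x^{1/k}\mapsto\eta^jx^{1/k}}.
\end{equation}
With $T_g^k(f)=f$ on homomorphisms, $T_g^k$ is a functor.
\end{thm}

\begin{proof}
Conditions (Z1)--(Z3) pass from $W$ to $Z_g$ because $\tau$ is an automorphism. Since $k$ is even, $g\tau g^{-1}=\sigma\otimes1\otimes\cdots\otimes\sigma\otimes1=\tau\sigma$. Hence
\[
Z_g(\sigma ga,t)=W(g\tau a,t)=W(\tau a,\eta^{-1}t)=Z_g(a,\eta^{-1}t).
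\]
This is (Z4), so Proposition \ref{prop-Z} gives the module structure.

We have $Z_g(u^1,t)=Z_\sigma(u,t)$. By \eqref{eq-Z} and \eqref{eq-Zinverse}, this says that
\[
Y_g(u^1,x)=Y_\sigma(x^{L(0)/k}k^{-L[0]}x^{-L(0)}u,x^{1/k}).
\]
Lemma \ref{lem-Delta} now gives the first formula in \eqref{eq-BV}. The second follows from Lemma \ref{lem-criterion}(a) and $u^{j+1}=g^{-j}u^1$. Finally, a linear map applied to the coefficients of a series commutes with $\ev$. So a map intertwining the fields $Z_\sigma$ also intertwines the fields $Z_g$.
\end{proof}

\section{Recovering the $\sigma$-twisted $V$-module from a weak $(1\;2\;\cdots\;k)$-twisted $\vtk$-module}\label{sec-U}

Now let $(M,Y_g)$ be any weak $g$-twisted $\vtk$-module. Condition (Z4) gives
\begin{equation}\label{eq-rotate}
Z_g(u^{j+1},t)=(-1)^{j|u|}Z_g(u^1,\eta^jt),\qquad 0\le j<k.
\end{equation}

\begin{lem}\label{lem-U}
The fields $Z_\sigma(u,t)=Z_g(u^1,t)$ satisfy {\rm (Z1)--(Z3)} with $m=1$.
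\end{lem}

\begin{proof}
The map $u\mapsto u^1$ preserves $\vac$ and $Y[\,\cdot\,,y]$, so (Z1) and (Z3) are inherited. We have only to replace $s^k-t^k$ by $s-t$ in (Z2). For $u,v\in V$, $w\in M$, and $N$ as in (Z2) for $u^1,v^1$, put
\[
F(s,t)=(s^k-t^k)^NZ_\sigma(u,s)Z_\sigma(v,t)w\in M((s,t)).
\]
Let $0<j<k$. By \eqref{eq-rotate} and (Z3) for $Z_g$,
\[
F(\eta^jte^y,t)=\pm\,t^{kN}(e^{ky}-1)^NZ_g(Y[u^{j+1},y]v^1,t)w .
\]
The vectors $u^{j+1}$ and $v^1$ lie in different tensor factors, so $Y[u^{j+1},y]v^1$ has no negative powers of $y$. Hence each homogeneous component of $F$, which is a Laurent polynomial, vanishes to order at least $N$ along $s=\eta^jt$. Dividing component by component, we get
\[
F=q^NG,\qquad q=\prod_{j=1}^{k-1}(s-\eta^jt)=\frac{s^k-t^k}{s-t},\qquad G\in M((s,t)).
\]
We may cancel $q^N$ in $M((s))((t))$, which is a vector space over the field $\C((s))((t))$, and likewise in $M((t))((s))$. Doing so for the two orders of the fields in $F$ gives
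\[
(s-t)^NZ_\sigma(u,s)Z_\sigma(v,t)w=G=(-1)^{|u||v|}(s-t)^NZ_\sigma(v,t)Z_\sigma(u,s)w .\qedhere
\]
\end{proof}

By Proposition \ref{prop-Z}, we obtain a weak $\sigma$-twisted $V$-module $U_g^k(M)=(M,Y_\sigma)$. With $U_g^k(f)=f$ on homomorphisms, $U_g^k$ is a functor. Inverting the first formula of \eqref{eq-BV}, which used only $Z_g(u^1,t)=Z_\sigma(u,t)$, gives
\[
Y_\sigma(u,x)=Y_g((\Delta_k(x^k)^{-1}u)^1,x^k).
\]
Thus $T_g^k$ and $U_g^k$ are given by the formulas of \cite{BV}. We can now prove the main result of that paper \cite[Theorems 5.7 and 6.4]{BV}.

\begin{thm}\label{thm-main}
Let $V$ be a vertex operator superalgebra, let $k$ be even, and let $g=(1\;2\;\cdots\;k)$. Then $T_g^k$ and $U_g^k$ are mutually inverse isomorphisms between the category of weak $\sigma$-twisted $V$-modules and the category of weak $g$-twisted $\vtk$-modules. Moreover:
\begin{enumerate}
\item $M$ and $T_g^k(M)$ have the same submodules. In particular, one is irreducible if and only if the other is.
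\item With $T_g^k(M)(n/k)=M(n)$, the functors give isomorphisms of the categories of admissible modules. In particular, $\vtk$ is $g$-rational if and only if $V$ is $\sigma$-rational.
\item The functors give isomorphisms of the categories of ordinary modules.
\end{enumerate}
\end{thm}

\begin{proof}
Since $W(\tau u^1,t)=Z_\sigma(u,t)$, the composite $U_g^kT_g^k$ is the identity. For $T_g^kU_g^k$, it suffices to show that $Z_g$ is determined by the fields $Z_g(u^1,t)$. These determine all $Z_g(u^j,t)$ by \eqref{eq-rotate}. The vector $\vac^{\otimes(j-1)}\otimes u_j\otimes\cdots\otimes u_k$ is the constant term of
\[
Y[(u_j)^j,y]\,(\vac^{\otimes j}\otimes u_{j+1}\otimes\cdots\otimes u_k).
\]
So (Z3) and descending induction on $j$ determine $Z_g$ on all of $\vtk$.

(1) By \eqref{eq-W}, the coefficient of $t^n$ in $Z_g(a,t)w$ is a finite linear combination of vectors obtained by applying to $w$ a product of $k$ coefficients of fields $Z_\sigma(u,t)$, with exponents adding up to $n$. Conversely, $Z_\sigma(u,t)=Z_g(u^1,t)$. Hence the two structures have the same invariant subspaces.

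(2) The coefficient of $x^d$ in $Y_M(x^{L(0)}a,x)$ is $a_{\wt a-1-d}$. So a grading is admissible exactly when the coefficient of $t^n$ in every $Z(a,t)$ raises degrees by $n/m$. By the description in (1), this holds for $Z_\sigma$ and $M(n)$ if and only if it holds for $Z_g$ and $T_g^k(M)(n/k)$. The statement on rationality follows from this and (1).

(3) Let $\omega_U$ and $c_U$ be the conformal vector and central charge of $U$, and put $\tilde\omega_U=\omega_U-\frac{c_U}{24}\vac$. Since $L(1)\omega_U=0$ and $L(2)\omega_U=\frac{c_U}2\vac$, we have $L[0]\tilde\omega_U=2\tilde\omega_U$. So the constant term of $Z(\tilde\omega_U,t)$ is $m^2(L(0)-c_U/24)$. Now $\tilde\omega_{\vtk}=\sum_j(\tilde\omega_V)^j$, whence
\[
Z_g(\tilde\omega_{\vtk},t)=\sum_{j=0}^{k-1}Z_\sigma(\tilde\omega_V,\eta^jt).
\]
Taking constant terms, we find that the two operators $L(0)$ on $M$ are related by
\begin{equation}\label{eq-L0}
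L^g(0)-\frac{kc}{24}=\frac1k\Bigl(L^\sigma(0)-\frac c{24}\Bigr).
\end{equation}
They therefore have the same eigenspaces, and their lower truncation conditions are equivalent.
\end{proof}

Equation \eqref{eq-L0} also gives the formula of \cite{BV} for graded dimensions.

\begin{cor}
If $M$ is an ordinary $\sigma$-twisted $V$-module, then
\[
\tr_{T_g^k(M)}q^{L^g(0)-kc/24}=\tr_M\,(q^{1/k})^{L^\sigma(0)-c/24}.
\]
\end{cor}

\begin{rem}
The parity of $k$ entered only through the weights of odd vectors and the identity $g\tau g^{-1}=\tau\sigma$. If $V$ is purely even, then $\sigma=\tau=1$ and all weights are integers. The same proof then works for every $k$, and gives the theorem of \cite{BDM} for a $k$-cycle.
\end{rem}

\end{document}
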